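\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\ol}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}

\title[Short proofs for width and inradius]{Short proofs of the width and inradius estimates for space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53A04, 52A40; Secondary: 52A38, 52A15.}
\keywords{Width, inradius, convex hull, Borsuk--Ulam theorem, sphere inspection, escape path.}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of Ghomi's lower bounds for the length $L$ of a curve in $\R^3$ in terms of its width $w$ and its inradius $r$. The width bounds come from a moment argument and a one-variable integral. The inradius bounds come from counting the peaks and valleys of a shortest polygon. This count gives the sharp inequality $L\geq 4\pi r$ of Ghomi and Wenk for closed curves, and the improved bound $L\geq(2\pi+2)r$ for all curves. Apart from basic analysis, the only result we quote in the proofs is the Borsuk--Ulam theorem.
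\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How far must a disoriented diver swim to be sure of leaving a layer of water of known thickness? How long must a flight around a planet be if every point of the surface is to come into view? These questions, studied by Zalgaller \cite{zal94,zal96,zal03}, ask for the least length $L$ of a curve $\gamma\colon[a,b]\to\R^3$ with a given width or inradius. The \emph{width} $w$ is the thickness of the thinnest slab containing $\gamma$. By the \emph{inradius} $r$ we mean the radius of a largest ball in the convex hull of $\gamma$. Each question may also be asked for \emph{closed} curves, those with $\gamma(a)=\gamma(b)$. The two main theorems of Ghomi \cite{ghomi} give lower bounds in all four cases. We prove both theorems here by simpler means, and strengthen the second. The first reads:

\begin{thm}[Ghomi]\label{thm:width}
Every rectifiable curve $\gamma\colon[a,b]\to\R^3$ satisfies
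\begin{equation}\label{eq:w-open}
L\geq 3.7669\,w.
\end{equation}
If $\gamma$ is closed, then
\begin{equation}\label{eq:w-closed}
L\geq\sqrt{\pi^2+16}\;w.
\end{equation}
\end{thm}

Little room is left in either bound. Bartels, Choy, Wu, and Li \cite{bcwl} have found an arc with $L/w<3.9052$, and a closed curve in \cite{ghomi} has $L/w<5.1151$, while $\sqrt{\pi^2+16}>5.0862$. The original proof of Theorem \ref{thm:width} has two substantial ingredients. One is a theorem of Wienholtz \cite{wienholtz} on parallel support planes, see also \cite[Sec.~8]{sullivan}. The other, quoted in \cite{ghomi} without proof, is Zalgaller's solution of the width problem for planar arcs \cite{zal61,ap,cglq}. Our second statement concerns the inradius:

\begin{thm}\label{thm:inradius}
Every rectifiable curve $\gamma\colon[a,b]\to\R^3$ satisfies
\begin{equation}\label{eq:r-open}
L\geq(2\pi+2)\,r.
\end{equation}
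If $\gamma$ is closed, then
\begin{equation}\label{eq:r-closed}
L\geq 4\pi r.
\end{equation}
\end{thm}

This contains \cite[Thm.~1.2]{ghomi}, where the constants are $\sqrt{(\pi+2)^2+36}$ and $6\sqrt3$. Indeed the first is less than $8$, while $2\pi+2>8.28$, and the second is less than $4\pi$. Moreover the inradius in \cite{ghomi} is at most ours, since it is defined by spheres which also avoid $\gamma$. The bound \eqref{eq:r-open} appears to be new; Zalgaller \cite{zal03} has an arc with $L/r\leq 9.5767$. Inequality \eqref{eq:r-closed} is sharp. It was conjectured by Zalgaller \cite{zal96} and proved by Ghomi and Wenk \cite{gw1,gw2}, who also settled the case of equality, which we do not treat. The proof of the inradius bounds in \cite{ghomi} uses the theorem of Wienholtz, a planar theorem of Joris \cite{joris}, and a computer check of an integral. The proof in \cite{gw1,gw2} unfolds a minimal curve into the plane, cuts it into spirals, and estimates each spiral by a variational argument. Our proof of Theorem \ref{thm:inradius} uses none of these.

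For Theorem \ref{thm:width} we keep the plan of Wienholtz and Ghomi: find a direction in which $\gamma$ oscillates, and project along it. What changes is the cost of the two ingredients. The direction is found in Section \ref{sec:alternation} by equating moments of two explicit densities, which handles arcs and closed curves together. The planar bound is obtained in Section \ref{sec:width} by inserting three elementary inequalities into Cauchy's formula, with no study of an extremal arc. Theorem \ref{thm:inradius} is proved in Section \ref{sec:inradius}, independently of the earlier sections. There we write the length of a shortest polygon as a sum over its vertices, bound the area of the sphere by another such sum, and compare the two term by term. Section \ref{sec:general} records a consequence in higher dimensions.

\section{Preliminaries: Variation of Height}

A rectifiable curve may be reparametrized by arclength. So we assume that all curves $\gamma\colon[a,b]\to\R^n$ are Lipschitz, and $L=L[\gamma]=\int_a^b\|\gamma'\|\,dt$. For $v\in\R^n$ put
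$$
h(v):=\max_t\,\lan\gamma(t),v\ran,\qquad V(v):=\int_a^b|\lan\gamma'(t),v\ran|\,dt.
$$
Then $w$ is the minimum of $h(u)+h(-u)$ over the unit sphere $\S^{n-1}$. The number $V(v)$ is the total variation of the \emph{height} $\lan\gamma,v\ran$, and $V$ is a seminorm on $\R^n$.

Let $u\in\S^{n-1}$, and let $\ol\gamma$ be the orthogonal projection of $\gamma$ into $u^\perp$. The width of $\ol\gamma$ within $u^\perp$ is at least $w$, as it is a minimum over fewer directions. Also
\begin{equation}\label{eq:pythagoras}
L^2\geq V(u)^2+L[\ol\gamma]^2.
\end{equation}
This observation of Wienholtz is the inequality $\int\|f\|\geq\|\int f\|$ for the $\R^2$-valued function $f=(|\lan\gamma',u\ran|,\|\ol\gamma'\|)$.

When $n=2$, put $v_\theta:=(\cos\theta,\sin\theta)$. Since $\int_{-\pi/2}^{\pi/2}|\lan x,v_\theta\ran|\,d\theta=2\|x\|$ for all $x\in\R^2$, we have Cauchy's formula in the form
\begin{equation}\label{eq:cauchy}
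L=\int_0^{\pi/2}M(\theta)\,d\theta,\qquad\text{where}\quad M(\theta):=\frac{V(v_\theta)+V(v_{-\theta})}{2}.
\end{equation}

\section{The Alternation Lemma}\label{sec:alternation}

The next lemma takes the place of Wienholtz's theorem. It rests on the Borsuk--Ulam theorem \cite[Sec.~2.1]{matousek}: for every continuous map $F\colon\S^{n-1}\to\R^{n-1}$ there is a point $u$ with $F(u)=F(-u)$.

\begin{lem}\label{lem:alternation}
For every curve $\gamma\colon[a,b]\to\R^n$, $n\geq2$, there is a unit vector $u$ with $V(u)\geq nw$. If $\gamma$ is closed and $n$ is odd, there is one with $V(u)\geq(n+1)w$.
\end{lem}

\begin{proof}
We may assume that $w>0$. Fix $0<\eps<w/2$. For $u\in\S^{n-1}$ let
$$
\phi_u(t):=c(u)\max\big\{0,\ \lan\gamma(t),u\ran-h(u)+\eps\big\},
$$
where $c(u)>0$ is chosen so that $\int_a^b\phi_u\,dt=1$. This function is continuous in $(u,t)$. If $\phi_u(s)>0$ and $\phi_{-u}(t)>0$, then
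\begin{equation}\label{eq:gap}
\lan\gamma(s)-\gamma(t),u\ran>h(u)+h(-u)-2\eps\geq w-2\eps>0.
\end{equation}
In particular the nonempty sets $\{\phi_u>0\}$ and $\{\phi_{-u}>0\}$ are a positive distance apart. So $g:=\phi_u-\phi_{-u}$ is not identically zero, and changes sign finitely often.

Apply the Borsuk--Ulam theorem to the moments $\int_a^b t^k\phi_u(t)\,dt$, $1\leq k\leq n-1$. We obtain $u$ such that $\int_a^b qg\,dt=0$ for every polynomial $q$ of degree less than $n$. Then $g$ changes sign at least $n$ times. For otherwise a polynomial $q$ with one simple root at each sign change, and no other roots, would have degree less than $n$, while $qg$ would be of one sign and not identically zero.

Thus $g$ has alternating signs at some points $t_0<\dots<t_n$. By \eqref{eq:gap}, each interval $[t_{i-1},t_i]$ contributes at least $w-2\eps$ to $V(u)$. If $\gamma$ is closed and $n$ is odd, then so does the remaining arc from $t_n$ to $t_0$. Letting $\eps\to0$ gives the stated bounds for the maximum of $V$ on $\S^{n-1}$.
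\end{proof}

\begin{note}
Wienholtz's argument also uses the Borsuk--Ulam theorem; in \cite{ghomi} the map is built by contradiction, with a partition of unity. The passage from vanishing moments to sign changes is the classical one from the theory of orthogonal polynomials. A closely related alternation theorem for spaces of sequences appears in \cite{cft}.
\end{note}

\section{Bounds for Width: Proof of Theorem \ref{thm:width}}\label{sec:width}

First we treat planar curves. The closed case is classical, and the general case is due to Zalgaller \cite{zal61}.

\begin{lem}\label{lem:planar}
Every curve $\gamma\colon[a,b]\to\R^2$ satisfies $L\geq2.2782\,w$. If $\gamma$ is closed, then $L\geq\pi w$.
\end{lem}

\begin{proof}
Rotate $\gamma$ so that $\gamma(b)-\gamma(a)=(d,0)$ with $d\geq0$. We claim that for $0\leq\theta\leq\pi/2$,
\begin{equation}\label{eq:three}
M(\theta)\geq d\cos\theta,\qquad M(\theta)\geq 2w-d\cos\theta,\qquad M(\theta)\geq 2w\sin\theta.
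\end{equation}
The first bound holds because the heights of the end points in the directions $v_{\pm\theta}$ differ by $d\cos\theta$. For the second, close up $\gamma$ with its chord. The height then runs from its minimum to its maximum and back, so $V(v_{\pm\theta})+d\cos\theta\geq2w$. In particular $V(v_{\pi/2})\geq 2w$. The third bound follows, since
$$
2M(\theta)\geq V(v_\theta-v_{-\theta})=2\sin\theta\;V(v_{\pi/2}).
$$

If $\gamma$ is closed, then $d=0$, so $M\geq2w$ and \eqref{eq:cauchy} gives $L\geq\pi w$. In general let $\alpha:=\arcsin(2/7)$ and $\beta:=\arcsin(4/7)$. Insert the bounds \eqref{eq:three} into \eqref{eq:cauchy} on $[0,\alpha]$, $[\alpha,\beta]$, and $[\beta,\pi/2]$ respectively:
$$
L\geq d\,(2\sin\alpha-\sin\beta)+2w\,(\beta-\alpha+\cos\beta)=2w\,(\beta-\alpha+\cos\beta).
$$
Here $\cos\beta=\sqrt{33}/7>0.82065$ and $\sin(\beta-\alpha)=(12\sqrt5-2\sqrt{33})/49>0.31313$. As $\arcsin x\geq x+x^3/6+3x^5/40$ on $[0,1]$, we get $\beta-\alpha>0.31847$. Hence $L\geq2.27824\,w$.
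\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}]
Take $u$ from Lemma \ref{lem:alternation}, with $n=3$. Apply Lemma \ref{lem:planar} to the projection of $\gamma$ into $u^\perp$, whose width is at least $w$. By \eqref{eq:pythagoras},
$$
L^2\geq(3^2+2.2782^2)\,w^2\geq14.19\,w^2\geq(3.7669\,w)^2.
$$
For closed curves the same steps give $L^2\geq(4^2+\pi^2)\,w^2$.
\end{proof}

\begin{note}
The best constant for planar arcs is $2.27829\ldots$, attained by Zalgaller's caliper. Adhikari and Pitman \cite{ap} gave another proof of its optimality, which Chan, Golynski, L\'opez-Ortiz, and Quimper \cite{cglq} simplified by convexifying polygons. Alexander \cite{alexander} also treats this problem. We have not been able to compare his argument with the one above, and claim no priority for this step.
\end{note}

\section{Bounds for Inradius: Proof of Theorem \ref{thm:inradius}}\label{sec:inradius}

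\subsection{A shortest polygon}

The \emph{cap} of a point $p\in\R^3$ is the set
$$
D(p):=\{u\in\S^2:\lan p,u\ran\geq1\}.
$$
Call a polygon, open or closed, \emph{admissible} if the caps of its vertices cover $\S^2$.

We may assume that $r>0$. After translating and scaling, it is enough to show that $L\geq2\pi+2$, or $L\geq 4\pi$ in the closed case, whenever the convex hull of $\gamma$ contains a ball of radius greater than $1$ about the origin. Then the open sets $\{u:\lan\gamma(t),u\ran>1\}$ cover $\S^2$, so a finite number $N$ of them do. Joining the corresponding points of $\gamma$ in order, we obtain an admissible polygon of length at most $L$. We take it to be closed if $\gamma$ is closed, and open otherwise.

Among the admissible polygons of this type with at most $N$ vertices there is a shortest one, $P$. Indeed admissibility is a closed condition. Further, the norm of a vertex $p\neq0$ is bounded by the length of the polygon, since the cap of some other vertex contains $-p/\|p\|$. As $L[P]\leq L$, it suffices to bound $L[P]$ from below.

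Let $p_1,\dots,p_m$ be the vertices of $P$, with edges of length zero deleted. One cap cannot cover $\S^2$, so $m\geq2$. Let $T_i$ be the unit vector in the direction of $p_{i+1}-p_i$. If $P$ is closed we read indices modulo $m$, and if $P$ is open we set $T_0=T_m=0$. Put
$$
k_i:=T_{i-1}-T_i.
$$
This vector is the gradient of $L[P]$ with respect to $p_i$.

\begin{lem}\label{lem:vertices}
We have $L[P]=\sum_i\lan p_i,k_i\ran$, and $\lan p_i,k_i\ran\geq\|k_i\|$ for every $i$.
\end{lem}

\begin{proof}
The identity follows from summing $L[P]=\sum\lan p_{i+1}-p_i,T_i\ran$ by parts. Next let $q$ be a unit vector, and move $p_i$ to $p_i+s(p_i-q)$ with $s>0$. Since $\lan p_i-q,u\ran\geq0$ for all $u\in D(p_i)$, the new cap contains the old one. So the polygon stays admissible, and its length cannot drop. Differentiating at $s=0$ gives $\lan p_i,k_i\ran\geq\lan q,k_i\ran$. Now maximize over $q$.
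\end{proof}

\subsection{Slices of a cap}

For $p\in\R^3$ and a unit vector $T$, let $A(p,T)$ denote the area of $\{u\in D(p):\lan T,u\ran>0\}$.

\begin{lem}\label{lem:cap}
Let $T$, $T'$ be unit vectors.
\begin{enumerate}
\item[(i)] If $\lan p,T-T'\ran\geq0$, then $A(p,T)-A(p,T')\leq\lan p,T-T'\ran$.
\item[(ii)] If $\lan p,T\ran\geq1$, then $A(p,T)\leq\lan p,T\ran+\pi-1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\|p\|\leq1$ all the areas vanish. So let $p=(\rho,0,0)$ with $\rho>1$. Rotating $T$ about the first axis changes neither $A(p,T)$ nor $\lan p,T\ran$. Hence we may take $T=(\sin\theta,-\cos\theta,0)$ with $|\theta|\leq\pi/2$, and likewise $T'$ with an angle $\theta'$. Introduce longitude $\lambda$ and latitude $\varphi$ on $\S^2$:
$$
u=(\cos\varphi\cos\lambda,\ \cos\varphi\sin\lambda,\ \sin\varphi),\qquad du=\cos\varphi\,d\varphi\,d\lambda.
$$
On $D(p)$ we have $|\lambda|<\pi/2$, and $\lan T,u\ran=\cos\varphi\sin(\theta-\lambda)$. Thus $A(p,T)$ is the area of the part of $D(p)$ where $\lambda<\theta$.

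(i) Here $\theta'\leq\theta$. Fix $\lambda\in(\theta',\theta)$ and put $x:=\rho\cos\lambda>0$. The meridian of longitude $\lambda$ meets $D(p)$ in the arc $\cos\varphi\geq1/x$. This arc is empty if $x<1$. Otherwise the integral of $\cos\varphi\,d\varphi$ over it is
$$
2\sqrt{1-1/x^2}\leq x,
$$
where the inequality is equivalent to $(x-2/x)^2\geq0$. Therefore
$$
A(p,T)-A(p,T')\leq\int_{\theta'}^{\theta}\rho\cos\lambda\,d\lambda=\rho\sin\theta-\rho\sin\theta'=\lan p,T-T'\ran.
$$

(ii) Choose $\theta':=\arcsin(1/\rho)$, so that $\lan p,T'\ran=1$. On $D(p)$ we have $\cos\lambda\geq1/\rho=\sin\theta'$, and so $\lambda\geq\theta'-\pi/2$. Hence $A(p,T')$ is at most the area $\pi$ of the lune $\theta'-\pi/2\leq\lambda\leq\theta'$. Now apply (i).
\end{proof}

\subsection{Peaks and valleys}

Fix $u\in\S^2$. Let $\chi_i(u):=1$ if the edge $p_ip_{i+1}$ rises in the direction $u$, that is, if $\lan T_i,u\ran>0$, and let $\chi_i(u):=0$ otherwise. If $P$ is open, set also $\chi_0:=1$ and $\chi_m:=0$.

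The set of indices $i$ with $u\in D(p_i)$ is not empty, since $P$ is admissible. Nor does it contain all indices, since $-u$ lies in some cap as well. Split it into maximal runs $j,\dots,l$ of consecutive indices. The polygon rises as it enters the half-space $\lan\,\cdot\,,u\ran\geq1$, and falls as it leaves. Together with our convention at the end points, this gives $\chi_{j-1}=1$ and $\chi_l=0$. So the differences $\chi_{i-1}-\chi_i$ add up to $1$ over each run, and
\begin{equation}\label{eq:count}
1\leq\sum_{i\,:\,u\in D(p_i)}\big(\chi_{i-1}(u)-\chi_i(u)\big).
\end{equation}
Integrating over $\S^2$ we obtain
$$
4\pi\leq\sum_{i=1}^m a_i,\qquad\text{where}\quad a_i:=\int_{D(p_i)}(\chi_{i-1}-\chi_i)\,du.
$$

Suppose that $p_i$ is not an end point of $P$. By Lemma \ref{lem:vertices}, $\lan p_i,k_i\ran\geq0$. So Lemma \ref{lem:cap}(i) gives
$$
a_i=A(p_i,T_{i-1})-A(p_i,T_i)\leq\lan p_i,k_i\ran.
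$$
If $P$ is closed, summing over $i$ yields $4\pi\leq L[P]$, which proves \eqref{eq:r-closed}.

If $P$ is open, then $k_1=-T_1$ and $k_m=T_{m-1}$ are unit vectors. For $i=1$ and $i=m$, Lemma \ref{lem:vertices} gives $\lan p_i,k_i\ran\geq1$. So by Lemma \ref{lem:cap}(ii),
$$
a_i=A(p_i,k_i)\leq\lan p_i,k_i\ran+\pi-1.
$$
Summing over all $i$ now yields $4\pi\leq L[P]+2\pi-2$, which proves \eqref{eq:r-open}. \qed

\begin{note}
For closed $P$, the sum $\sum a_i$ is half of the \emph{horizon} introduced in \cite{ghomi}, and bounding the horizon of a minimizer by twice its length is the strategy of \cite{gw1}. The inequality $\lan p_i,k_i\ran\geq0$ is a discrete form of the local convexity of the unfolding proved there. The new step is to charge both horizon and length to the vertices instead of the edges, after which they can be compared term by term. Averaging a count of local extrema over all directions, as in \eqref{eq:count}, is familiar from work of Milnor \cite{milnor} and Banchoff \cite{banchoff} on total curvature. The identity in Lemma \ref{lem:vertices} is the polygonal form of $L=-\int\lan\gamma,\gamma''\ran\,ds$, which Chakerian \cite{chakerian} used in the same subject.
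\end{note}

\section{Generalizations}\label{sec:general}

Lemma \ref{lem:alternation} provides more oscillations as the dimension grows, so it may be iterated:

\begin{thm}\label{thm:Rn}
Every rectifiable curve $\gamma\colon[a,b]\to\R^n$ satisfies
$$
L\geq\sqrt{1^2+2^2+\dots+n^2}\;w\geq\frac{n^{3/2}}{\sqrt3}\,w\geq\frac{2\,n^{3/2}}{\sqrt3}\,r.
$$
\end{thm}

\begin{proof}
The first inequality is clear for $n=1$. For $n\geq2$, project along the vector $u$ of Lemma \ref{lem:alternation}. By \eqref{eq:pythagoras}, $L^2\geq n^2w^2+L[\ol\gamma]^2$, and $\ol\gamma$ has width at least $w$ in $u^\perp$. So the first inequality follows by induction. The others hold because $1^2+\dots+n^2\geq n^3/3$ and $w\geq2r$.
\end{proof}

The corresponding bounds in \cite{ghomi} have order $\sqrt n$. Nazarov proved that $L\geq Cn^{3/2}r$ for an absolute constant $C>0$ by means of Gaussian measure; see the appendix of \cite{gw2}. Theorem \ref{thm:Rn} recovers his estimate with an explicit constant. The order $n^{3/2}$ cannot be improved, since there are curves with $L\leq(2n)^{3/2}r$ \cite{ahks}.

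\end{document}
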